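# Collective Motion of Steered Particles without Connectivity Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convergence proofs for steered, unit-speed particles with limited sensing usually assume that the interaction graph remains connected in some sense, although this graph is produced by the motion under study. This paper removes the assumption for parallel formations. We give one static, pairwise steering law that uses only distances and relative headings, needs neither communication nor memory, and does not depend on the number of particles. In a periodic box of dimension two or three, with an arbitrarily short sensing range, it produces a parallel formation in finite time from almost every initial condition. In free space the same holds when the interaction decays with distance as $\rho^{-\beta}$ with $\beta<1$, and it fails for $\beta>1$. The initial headings are unrestricted. The law is singular at alignment and expands phase volume during every other interaction, which reduces stabilization to a finite sequence of binary mergers. Its solutions are limits of the solutions of smooth laws. These smooth laws succeed outside a set of arbitrarily small measure, and almost everywhere under a suitable gain schedule.

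**Keywords:** Motion coordination, Flocking, State-dependent graphs, Almost global stabilization, Multi-agent systems.

## 1 Introduction

Vehicles or animals that move at constant speed and react only to nearby members of their group can organize into a single collective motion. Vicsek et al. [1] observed this in simulations in a periodic box, and explaining it has been a central problem of cooperative control. The standard explanation [2, 3] shows that headings agree if the interaction graph is connected across every time window of some fixed length. When links are determined by distance, this hypothesis is a property of the unknown solution.

We work with the steered particle model of Justh and Krishnaprasad [4]. Scardovi, Leonard and Sepulchre [5] stabilized its parallel, circular and helical formations in three dimensions, extending the planar theory of [6]. Their treatment of limited communication is motivated by links that appear and disappear as particles move in and out of range. It assumes a uniformly connected graph, and it requires neighbors to exchange auxiliary variables. We ask whether a parallel formation can be reached with neither.

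The first difficulty is that headings lie on a sphere, where consensus is not a convex problem. On a fixed undirected graph the usual alignment law synchronizes almost globally on the two-sphere [7], but not always on the circle [8]. With directed weights, its discrete-time version can fail on the two-sphere too [9]. The second difficulty is that the graph depends on the state.

Several partial answers to the second difficulty are known. Connectivity can be preserved if it holds initially [10], and it can be guaranteed with high probability for large, dense, slowly moving populations [11]. Tahbaz-Salehi and Jadbabaie [12] used equidistribution to obtain recurrent connectivity for the planar discrete-time averaging model in a periodic box. The Cucker–Smale model flocks unconditionally when the interaction decays slowly [13, 14], but its speeds are not constant. The constant-speed theory [15] assumes initial headings that are already close. For the Cucker–Smale model with short range in a periodic box, Shvydkoy [16] conjectured that almost every solution aligns. He proved this for two agents, and for an idealized model in which agents stick together instantly on contact.

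In this paper connectivity is a conclusion. For any number of particles and any positive range, our law aligns the whole group in a periodic box from almost every initial condition (Theorem 1). In free space it gives a constant-speed counterpart of unconditional Cucker–Smale flocking, with the same critical decay exponent (Theorem 2). To our knowledge, these are the first such results for a continuous-time, constant-speed, memoryless law with limited sensing and arbitrary initial headings.

The design rests on one observation. If headings attract each other through the logarithmic potential of the two-sphere, the divergence of the closed loop equals the total weight of the active links, however those weights depend on the positions. A group that keeps interacting without aligning would then expand a finite phase volume forever.

The ingredients have precedents. Positive divergence as a certificate of almost global convergence is due to Rantzer [17]. The constant divergence of the logarithmic field underlies gravitational allocation on the sphere [18]. Finite-time clustering under singular couplings was studied for oscillators in [19]. The use of phase volume with an induction on the number of clusters follows [16], where the volume is contracted rather than expanded.

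Section 2 introduces the model and the control law, and Section 3 reduces stabilization to a coalescence problem. Sections 4 and 5 treat the periodic box and free space. Section 6 passes to smooth control laws, and Section 7 discusses applications and limitations. The proofs of the main statements are collected in the appendix.

## 2 A model of steered particles with limited sensing

Let $d\in\{2,3\}$. The ambient space $\Omega$ is either $\mathbb R^d$ or a periodic box $\mathbb R^d/\Lambda$, where $\Lambda$ is a lattice. The $N\ge2$ particles obey

$$\dot r_k=x_k,\qquad \dot x_k=u_k\times x_k,\qquad k=1,\dots,N, \tag{1}$$

with positions $r_k\in\Omega$, headings $x_k\in S^{d-1}$ and steering controls $u_k\in\mathbb R^3$. For $d=2$, the control is normal to the plane of motion.

The link between particles $k$ and $j$ has weight $\psi_{kj}=\psi(|r_k-r_j|)$. We assume that $r\mapsto\psi(|r|)$ is smooth on $\mathbb R^d$ and that

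$$\psi(\rho)>0\ \text{ for }\rho<R,\qquad \psi(\rho)=0\ \text{ for }\rho\ge R .$$

Here $R>0$ is the sensing range. In free space we allow $R=\infty$. In a box, $|r|$ is the distance from $r$ to $\Lambda$, and $2R$ is smaller than the shortest period. The *sensing graph* joins the pairs with $\psi_{kj}>0$.

The control law is

$$u_k=\sum_{j\ne k}\psi_{kj}\,\frac{x_k\times x_j}{(1-\langle x_k,x_j\rangle+\delta)^{p}},\qquad p=\frac d3,\quad 0\le\delta\le1 . \tag{2}$$

With $\Pi_x=I-xx^T$, the headings then satisfy

$$\dot x_k=\sum_{j\ne k}\psi_{kj}\,\frac{\Pi_{x_k}x_j}{(1-\langle x_k,x_j\rangle+\delta)^{p}} . \tag{3}$$

Expressed in the body frame, (2) depends only on the distances and relative headings of neighbors, so it is a static shape control law in the sense of [5]. Taking instead $p=0$ and $\psi\equiv1/N$ gives the all-to-all law of [5]. For $d=3$ and $\delta=0$, a particle turns toward a neighbor's heading at rate $\psi_{kj}\cot(\theta_{kj}/2)$, where $\theta_{kj}$ is the angle between the two headings.

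We remove common translations by using the relative positions $r_k-r_1$. The state space is then $\mathcal M=\Omega^{N-1}\times(S^{d-1})^N$, and "almost every" refers to its product volume.

**Definition 1.** A solution *flocks* if the headings converge to a common vector, the relative positions converge, and the limiting sensing graph is connected. It flocks *in finite time* if the limit is attained.

## 3 Stabilization of parallel formations as a coalescence problem

Let $\delta=0$. Then (3) is singular when two neighbors are aligned, and we must say how solutions continue. Aligned particles have zero relative velocity, so the link between them persists. The unbounded gain holds them together against any bounded disturbance. They therefore move as one cluster, steered by the mean of the external terms acting on its members.

Let $P$ be a partition of $\{1,\dots,N\}$ into $M$ clusters. Let $\mathcal M_P\cong\Omega^{N-1}\times(S^{d-1})^M$ be the set of states in which all members of each cluster $A$ share a heading $x_A$, and let $\mu_P$ be its volume. The cluster dynamics are

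$$\dot r_k=x_A\quad(k\in A),\qquad 
\dot x_A=\frac1{|A|}\sum_{B\ne A}W_{AB}\,\frac{\Pi_{x_A}x_B}{(1-\langle x_A,x_B\rangle)^p}, \tag{4}$$

where $W_{AB}=\sum_{i\in A,\,j\in B}\psi_{ij}$ and terms with $W_{AB}=0$ are omitted.

Let $\mathcal S_P$ be the closed null set on which, for some $A\ne B$, we have $x_A=x_B$ and $|r_i-r_j|\le R$ for some $i\in A$, $j\in B$. On $\mathcal M_P\setminus\mathcal S_P$, (4) defines a smooth vector field $F_P$. We write $\Phi_t$ for its flow and $\tau(z)$ for the maximal forward existence time from $z$.

A state of $\mathcal M_P$ is a *simple alignment* if exactly one pair of clusters satisfies $x_A=x_B$, and this pair has $W_{AB}>0$. Such a state belongs to $\mathcal M_{P'}\setminus\mathcal S_{P'}$, where $P'$ is obtained by merging $A$ and $B$.

**Definition 2.** The *sticky solution* starts with the partition into singletons and follows (4). Whenever it converges in finite time to a simple alignment, the two clusters are merged and it continues with the new partition. It *exists* if this procedure defines it for all $t\ge0$.

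Theorem 3 will show that a sticky solution is the limit of the classical solutions of (3) as $\delta\to0$, so the definition involves no arbitrary choice. Distances inside a cluster are constant, and each merger takes place across a link of positive weight. Hence every cluster is connected in the sensing graph at all times.

We now compute the divergence of (4). Fix $y\in S^{d-1}$ and put $c(x)=\langle x,y\rangle$. On the sphere, $\nabla c=\Pi_xy$, $|\nabla c|^2=1-c^2$ and $\Delta c=-(d-1)c$. Therefore

$$\operatorname{div}\frac{\nabla c}{(1-c)^p}=\frac{p(1+c)-(d-1)c}{(1-c)^p}.$$

For $d=3$ this equals $1$. For $d=2$ it equals $(2-c)/\big(3(1-c)^{2/3}\big)$, whose minimum on $[-1,1)$ is $2^{-2/3}$. The position equations contribute nothing to the divergence, and the weights do not depend on the headings. This proves the following.

**Proposition 1.** *On $\mathcal M_P\setminus\mathcal S_P$,*

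$$\operatorname{div}F_P\ \ge\ \gamma\sum_A\frac1{|A|}\sum_{B\ne A}W_{AB}, \tag{5}$$

*with $\gamma=2^{-2/3}$ for $d=2$, and with $\gamma=1$ and equality for $d=3$.* □

By Liouville's formula, the Jacobian of $\Phi_t$ is

$$J_t(z)=\exp\int_0^t\operatorname{div}F_P(\Phi_sz)\,ds\ \ge1 .$$

Since $\Phi_t$ is injective, every measurable $f\ge0$ satisfies

$$\int_{\{\tau>t\}}f(\Phi_tz)\,d\mu_P(z)\ \le\ \int f\,d\mu_P . \tag{6}$$

A merger lowers the dimension of the state space. To carry an almost-everywhere statement across it, we need the next result.

**Proposition 2.** *Let $P$ have at least two clusters.*

*(i) For $\mu_P$-almost every $z$, either $\tau(z)=\infty$, or $\Phi_tz$ converges to a simple alignment $H(z)$ as $t\to\tau(z)$.*

*(ii) If $P'$ merges two clusters of $P$ and $Z\subset\mathcal M_{P'}$ is $\mu_{P'}$-null, then $\{z:H(z)\in Z\}$ is $\mu_P$-null.* □

With one cluster, (4) is straight parallel motion. Induction on the number of clusters therefore gives the following.

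**Corollary 1.** *The sticky solution exists for almost every initial condition. Suppose that $\mu_P\{\tau=\infty\}=0$ for every $P$ with at least two clusters. Then almost every sticky solution flocks in finite time, after exactly $N-1$ binary mergers.* □

## 4 Stabilization in the presence of short-range sensing

Our main result concerns the periodic box.

**Theorem 1.** *Let $\Omega$ be a periodic box of dimension two or three, and consider model (1) with the control law (2) and $\delta=0$. For every $N\ge2$, every range $R>0$ and every weight $\psi$ as in Section 2, the sticky solution from almost every initial condition flocks in finite time.* □

There is no condition on the initial graph, the initial headings, the density of particles or the strength of the coupling.

**Remark 1.** The exceptional set cannot be removed. If $R$ is small, two particles traveling in opposite directions along a lattice vector, in well separated lanes, never sense each other.

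**Remark 2.** The singularity is essential to the method. A smooth vector field on a sphere has divergence of mean zero, so it cannot satisfy (5). Law (2) concentrates all the negative divergence at exact alignment, where it produces a permanent merger.

## 5 Stabilization in free space

In $\mathbb R^d$ the available phase volume is infinite. Because speeds are bounded, however, the part reachable by time $t$ grows only polynomially in $t$. The expansion (5) outruns this growth when the weight decays slowly.

**Theorem 2.** *Let $\Omega=\mathbb R^d$, $R=\infty$ and $\delta=0$.*

*(i) If $N\liminf_{\rho\to\infty}\rho\,\psi(\rho)>7$, the sticky solution from almost every initial condition flocks in finite time.*

*(ii) Let $d=3$ and $c_1(1+\rho)^{-\beta}\le\psi(\rho)\le c_2$, with $c_1>0$ and $0\le\beta<1$. Let $T(z)$ be the flocking time. For each compact $K\subset\mathcal M$ there are $C,c>0$ such that*

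$$\operatorname{vol}\{z\in K:T(z)>t\}\le C\exp(-c\,t^{1-\beta}),\qquad t\ge0 .$$ □

Some slow decay is necessary.

**Proposition 3.** *Let $\Omega=\mathbb R^d$, and let $\psi$ be nonincreasing and integrable. For every $N\ge2$ and $\delta\in[0,1]$, there is a nonempty open set of initial conditions from which all headings remain a fixed distance apart.* □

For the Cucker–Smale weight $\psi(\rho)=\kappa(1+\rho^2)^{-\beta/2}$, flocking thus occurs almost everywhere if $\beta<1$, or if $\beta=1$ and $N\kappa>7$. It fails on an open set if $\beta>1$. The critical exponent is the same as for the linear model without a speed constraint [14].

## 6 Stabilization by smooth control laws

For $\delta>0$, law (2) is smooth and the closed loop has unique classical solutions for all time.

**Theorem 3.** *(i) If the sticky solution from $z$ exists, the solutions of (1), (2) from $z$ converge to it as $\delta\to0$, uniformly on bounded time intervals.*

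*(ii) Assume the hypotheses on $\Omega$, $\psi$ and $N$ of Theorem 1 or Theorem 2(i). For almost every $z$ there is $\delta_0(z)>0$ such that the solution from $z$ flocks exponentially whenever $0<\delta<\delta_0(z)$. For any absolutely continuous distribution of initial states, the probability of flocking tends to one as $\delta\to0$.* □

The remaining probability can be removed by decreasing $\delta$ in time.

**Theorem 4.** *Given $\Omega$ and $\psi$, there is a piecewise constant function $\delta(t)\in(0,1]$, independent of $N$, with the following property. For every $N$ covered by Theorem 1 or Theorem 2(i), the classical solution of (1), (2) with $\delta=\delta(t)$ flocks exponentially from almost every initial condition.* □

## 7 Discussion on possible applications

A vehicle implementing (2) needs the distances and relative headings of its neighbors. It needs no compass, identifier, message exchange or knowledge of the group size. This suits settings such as underwater fleets, where communication is costly and contacts are intermittent. The schedule of Theorem 4 also needs a common clock.

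The price is high gain near alignment. For $\delta=0$ the turning rate is unbounded just before a merger, although the total turning is finite (Appendix A). For $\delta>0$ we have $|u_k|\le\sqrt2\,N\delta^{1/2-p}\sup\psi$. Dilating the box and the range by a factor $L$, and dividing $\psi$ by $L$, preserves the probability of flocking and divides this bound by $L$. The smooth law is therefore appropriate when the sensing range is large compared with the minimum turning radius.

Our results have three limits. We do not prove almost-everywhere flocking for a fixed $\delta>0$, and we do not settle the conjecture of [16] for the linear Cucker–Smale model. Non-integrable weights that violate the hypothesis of Theorem 2(i) are left undecided. Circular and helical formations are not covered.

## 8 Conclusions

Parallel formations of steered particles can be reached without assuming connectivity and without communication or memory. A singular alignment law expands phase volume whenever distinct clusters interact, and it merges neighboring clusters permanently when their headings meet. In a periodic box, and in free space with slowly decaying interaction, almost every solution is thereby forced through $N-1$ mergers. It would be valuable to obtain the same conclusion for a fixed smooth law, and for consensus on general screw motions.

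## Appendix

Constants $C,c>0$ may change from line to line.

### A Proof of Proposition 2

Write $F=F_P$ and $\mu=\mu_P$. Let $\mathcal D\subset\mathcal M_P$ be the set of states at which either

- two different pairs of clusters are aligned, or
- $x_A=x_B$ and $|r_i-r_j|=R$ for some $A\ne B$, $i\in A$, $j\in B$.

It is a finite union of closed submanifolds of codimension $2(d-1)$ or $d$, hence of codimension at least $d$. Every point of $\mathcal S_P\setminus\mathcal D$ is a simple alignment.

*Step 1: almost no solution approaches $\mathcal D$ in finite time.* Fix $T>0$ and a compact set $K$ disjoint from $\mathcal D$. Relative positions move at speed at most $2$, so solutions from $K$ stay in a compact set $K'$ up to time $\min(T,\tau)$. Let $U_\varepsilon$ be the set of points of $K'$ within distance $\varepsilon$ of $\mathcal D$. Then $\mu(U_\varepsilon)\le C\varepsilon^d$.

Since $|\Pi_xy|\le|x-y|$ and $1-\langle x,y\rangle=|x-y|^2/2$, on $K'$ we have

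$$|F|\le C\Big(1+\sum_{A\ne B}|x_A-x_B|^{1-2p}\Big).$$

Thus $|F|\in L^q(K')$ whenever $q(2p-1)<d-1$. Take $q=7/4$ for $d=3$ and $q=5/2$ for $d=2$. Hölder's inequality gives

$$\int_{U_\varepsilon}|F|\,d\mu\le C\varepsilon^{d(1-1/q)}=o(\varepsilon),$$

because the exponent is $9/7$ or $6/5$.

Let $E$ be the set of $z\in K\setminus\mathcal S_P$ whose solution comes arbitrarily close to $\mathcal D$ before time $\min(T,\tau)$. For $\varepsilon<\operatorname{dist}(K,\mathcal D)$, each such solution travels a length at least $\varepsilon/2$ inside $U_\varepsilon$. By (6),

$$\frac\varepsilon2\,\mu(E)\le\int_0^T\!\!\int_{\{\tau>t\}}(|F|\mathbf 1_{U_\varepsilon})(\Phi_tz)\,d\mu\,dt\le T\int_{U_\varepsilon}|F|\,d\mu=o(\varepsilon).$$

Hence $\mu(E)=0$. Now exhaust the complement of the null set $\mathcal D$ by compact sets, and let $T\to\infty$.

*Step 2: the flow near a simple alignment.* Let $\bar z$ be a simple alignment of $A$ and $B$. Near $\bar z$, write

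$$x_A=x,\qquad x_B=x\cos\theta+e\sin\theta,$$

where $(x,e)$ is an orthonormal pair and $\theta>0$ is small. Let $y$ collect $(x,e)$, the relative positions and the other headings. Then $(y,\theta)$ smoothly parametrizes the states near $\bar z$ outside $\mathcal S_P$. The map $\varpi$ that forgets $e$ is a submersion from the $y$-space onto $\mathcal M_{P'}$, with compact fiber $S^{d-2}$.

Put $\Gamma(\theta)=\sin\theta\,(1-\cos\theta)^{-p}$ and $w=W_{AB}(|A|^{-1}+|B|^{-1})$, which is positive near $\bar z$. The interaction of $A$ and $B$ moves both headings along their common great circle. It contributes

$$\dot x=\frac{W_{AB}\Gamma}{|A|}\,e,\qquad \dot e=-\frac{W_{AB}\Gamma}{|A|}\,x,\qquad \dot\theta=-w\Gamma .$$

The rest of $F$ is smooth near $\bar z$. Let $v_A,v_B$ be its contributions to $\dot x_A,\dot x_B$. Its contribution to $\dot\theta$ is

$$-\langle v_A,e\rangle-\langle v_B,\,x\sin\theta-e\cos\theta\rangle,$$

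which is smooth up to $\theta=0$. For $d=3$, differentiating $e=(x_B-x\cos\theta)/\sin\theta$ shows that its contribution to $\dot e$ is a smooth function divided by $\theta$. For $d=2$, $e$ is $x$ rotated by a right angle, and this contribution is smooth. Altogether,

$$\dot y=\Gamma(\theta)\,Y(y)+\theta^{2-d}Y_1(y,\theta),\qquad \dot\theta=-\Gamma(\theta)\,w(y)+Y_2(y,\theta), \tag{A.1}$$

with $Y,Y_1,Y_2$ smooth up to $\theta=0$.

As $\theta\to0$, we have $1/\Gamma\to0$, and $\theta^{2-d}/\Gamma$ tends to $1/2$ for $d=3$ and to $0$ for $d=2$. So $\theta$ is strictly decreasing near $\bar z$ and can serve as the independent variable:

$$\frac{dy}{d\theta}=\frac{Y+\theta^{2-d}\Gamma^{-1}Y_1}{-w+\Gamma^{-1}Y_2}. \tag{A.2}$$

The right-hand side and its $y$-derivatives are continuous up to $\theta=0$, and $dt/d\theta$ is bounded.

The fiber $\varpi^{-1}(\bar z)$ is compact, so $\bar z$ has a neighborhood $U$ with the following property. Every solution starting at $(y,\theta)\in U\setminus\mathcal S_P$ reaches $\theta=0$ in finite time, along a path of finite length, at a simple alignment

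$$H(y,\theta)=\varpi(\Psi_\theta(y)).$$

Here $\Psi_\theta$ is the flow map of (A.2) from level $\theta$ to level $0$. It is a $C^1$ diffeomorphism onto its image, and it tends to the identity in $C^1$ as $\theta\to0$.

For each $\theta$, the map $\varpi\circ\Psi_\theta$ is a submersion, so it pulls null sets back to null sets. By Fubini's theorem, the same is true of $H$ on $U$.

*Step 3: conclusion.* If $\tau(z)<\infty$, the solution stays in a compact subset of $\mathcal M_P$ and accumulates at a point of $\mathcal S_P$. By Step 1, for almost every $z$ this point lies outside $\mathcal D$, so it is a simple alignment. Step 2 then gives (i).

For (ii), cover the simple alignments by countably many neighborhoods $U$ from Step 2. A solution ending in $Z$ lies, at some rational time $t$, in one of the null sets $U\cap H^{-1}(Z)$. Each $\Phi_t$ is a diffeomorphism onto its image, so the corresponding initial conditions form a countable union of null sets. ∎

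### B Proof of Theorem 1

Let $P$ have at least two clusters, and put $E=\{\tau=\infty\}\subset\mathcal M_P$. By Corollary 1, it suffices to show that $\mu_P(E)=0$.

The set $E$ has finite volume, and $\Phi_t(E)\subset E$. Thus

$$\mu_P(E)\ \ge\ \mu_P(\Phi_tE)=\int_EJ_t\,d\mu_P\ \ge\ \mu_P(E).$$

Consequently, for almost every $z\in E$, we have $J_t(z)=1$ for all integers $t\ge0$. By (5) and continuity, all the weights $W_{AB}$ vanish identically along such a solution. Its headings are therefore constant.

Choose $i\in A$ and $j\in B\ne A$. The half-line

$$r_i(0)-r_j(0)+t(x_A-x_B),\qquad t\ge0,$$

never enters the open ball of radius $R$ about the origin of $\Omega$. By Kronecker's theorem, this half-line is dense unless $\langle\xi,x_A-x_B\rangle=0$ for some nonzero $\xi$ in the dual lattice of $\Lambda$. Each of these countably many conditions defines a null set of pairs $(x_A,x_B)$. Hence $\mu_P(E)=0$. ∎

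### C Proof of Theorem 2

*(i)* Let $P$ have $M\ge2$ clusters, and let $E$ be the intersection of $\{\tau=\infty\}$ with a compact set.

Choose one representative in each cluster. As position coordinates, use the offsets of the other particles from their representatives, and the $M-1$ differences between the first representative and the remaining ones. The offsets are constant, and the differences move at speed at most $2$. Hence

$$\mu_P(\Phi_tE)\le C(1+t)^{d(M-1)} .$$

Choose $\kappa$ with $7/N<\kappa<\liminf\rho\,\psi(\rho)$. Along solutions from $E$, all distances are at most $2t+C$. Since $\psi$ is positive and continuous, all weights are at least $\kappa/(2t+C)$ for large $t$. Using $\sum_A(N-|A|)=N(M-1)$ in (5), we obtain

$$\operatorname{div}F_P\ge\frac{\gamma\kappa N(M-1)}{2t+C},\qquad\text{so}\qquad J_t\ge c\,t^{\gamma\kappa N(M-1)/2}$$

on $E$ for large $t$. In both dimensions, $\gamma\kappa N/2>7\gamma/2>d$. Comparing the two estimates as $t\to\infty$ gives $\mu_P(E)=0$, and Corollary 1 applies.

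*(ii)* We first prove a quantitative form of Proposition 2(ii). For every Borel set $Z\subset\mathcal M_{P'}$,

$$\mu_P\{z:\tau(z)\le t,\ H(z)\in Z\}\le4\pi c_2N\,t\,\mu_{P'}(Z). \tag{C.1}$$

By countable additivity, we may assume that $Z$ lies in a small neighborhood of one simple alignment. For small $\varepsilon$, a solution ending in $Z$ either starts at $\theta<\varepsilon$ or crosses the section

$$\Sigma_\varepsilon=\{\theta=\varepsilon,\ \varpi(\Psi_\varepsilon(y))\in Z\}.$$

The initial conditions of the first kind have volume tending to zero with $\varepsilon$.

The backward flow does not increase volume. Therefore the set of points that reach $\Sigma_\varepsilon$ within time $t$ has volume at most $t$ times the flux of $F_P$ through $\Sigma_\varepsilon$. The volume element is $\sin\theta\,d\theta\,dy$, so the flux density is $|\dot\theta|\sin\varepsilon$. By (A.1), with $\Gamma(\theta)=\cot(\theta/2)$, this tends uniformly to $2w\le2c_2N$. The Jacobian of $\Psi_\varepsilon$ tends to one, and the fibers of $\varpi$ have length $2\pi$. Letting $\varepsilon\to0$ proves (C.1).

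Now let $t\ge1$, $z\in K$ and $T(z)>Nt$. Some partition $P$ with at least two clusters lasts longer than $t$. Consider the first such partition. Up to time $Nt$, all distances are at most $Ct$. In $\mathcal M_P$, the region defined by this bound has volume at most $Ct^{3(N-1)}$, and on it $\operatorname{div}F_P\ge ct^{-\beta}$.

The points at which these solutions enter $\mathcal M_P$ thus lie in a set of volume at most

$$Ct^{3(N-1)}\exp(-ct^{1-\beta}).$$

Each earlier partition lasted at most $t$. By (C.1), pulling this set back through the earlier mergers multiplies its volume by at most $Ct^N$. Sum over the finitely many sequences of partitions, and absorb the powers of $t$ into the exponential. ∎

### D Proof of Proposition 3

Choose distinct unit vectors $a_1,\dots,a_N$, and let $\sigma=\min_{j\ne k}|a_j-a_k|$. Consider initial conditions with

$$|r_k-La_k|<\sigma L/4,\qquad |x_k-a_k|<\sigma/8 .$$

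As long as $|x_k-a_k|\le\sigma/4$ for all $k$, we have $|x_k-x_j|\ge\sigma/2$ and $|r_k-r_j|\ge\sigma(L+t)/2$ for $j\ne k$. Hence $|\dot x_k|\le C\psi(\sigma(L+t)/2)$, with $C$ independent of $L$ and $\delta$. For large $L$, the integral of this bound over $t\ge0$ is less than $\sigma/8$. The inequalities therefore persist for all time. ∎

### E Proof of Theorem 3

*Step 1: the spread of a group.* Let $0<\delta\le1$, and let $A$ be a set of particles whose headings are close. Define

$$X_A=\sum_{k\in A}x_k,\qquad e_A=\frac{X_A}{|X_A|},\qquad s_A^2=\sum_{k\in A}|x_k-e_A|^2=2(|A|-|X_A|).$$

Let $f_k$ be the part of $\dot x_k$ due to particles outside $A$, and put $\|f\|^2=\sum_{k\in A}|f_k|^2$. With $c_{ij}=\langle x_i,x_j\rangle$, we have $\Pi_{x_i}x_j+\Pi_{x_j}x_i=(1-c_{ij})(x_i+x_j)$. Thus

$$\dot X_A=\sum_{\{i,j\}\subset A}\lambda_{ij}(x_i+x_j)+\sum_{k\in A}f_k,\qquad \lambda_{ij}=\psi_{ij}\,\frac{1-c_{ij}}{(1-c_{ij}+\delta)^p}. \tag{E.1}$$

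Because $p\le1$, the last fraction is increasing in $1-c_{ij}$ and is at most $2$.

Suppose that $s_A\le1$ and that $A$ is connected by links of weight at least $w_0>0$. Then $\langle e_A,x_i\rangle\ge1/2$ for $i\in A$. Also $\langle e_A,f_k\rangle=\langle e_A-x_k,f_k\rangle$, since $f_k$ is orthogonal to $x_k$. Therefore

$$\tfrac12\tfrac{d}{dt}s_A^2=-\langle e_A,\dot X_A\rangle\le-\sum_{\{i,j\}\subset A}\lambda_{ij}+s_A\|f\| .$$

The vector $e_A$ minimizes $\sum_{k\in A}|x_k-a|^2$ over unit vectors $a$. So the headings in $A$ have diameter at least $s_A/\sqrt N$, and one of the connecting links has $1-c_{ij}\ge s_A^2/(2N^3)$. With $w_1=w_0/(4N^3)$, this gives

$$\tfrac12\tfrac{d}{dt}s_A^2\le-\frac{w_1s_A^2}{\max(s_A^2,\delta)^p}+s_A\|f\| . \tag{E.2}$$

Moreover, $|\Pi_{e_A}(x_i+x_j)|\le2s_A$ for $i,j\in A$. By (E.1),

$$\dot e_A=\frac1{|A|}\,\Pi_{e_A}\sum_{k\in A}f_k+O\big(s_A(1+\|f\|)\big), \tag{E.3}$$

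uniformly in $\delta$ when the relative positions are bounded.

*Step 2: tracking between mergers.* Let $z(t)$, $0\le t\le T$, solve (4) in $\mathcal M_P\setminus\mathcal S_P$, with every cluster connected. We claim the following. For each $\varepsilon>0$ there is $\eta>0$ such that, if $0<\delta<\eta$, every solution of (1), (2) starting within $\eta$ of $z(0)$ stays within $\varepsilon$ of $z(t)$ on $[0,T]$.

By compactness, this arc has a closed neighborhood in $\mathcal M$ on which:

- each cluster $A$ has $s_A\le1$ and is connected by links of weight at least some $w_0>0$;
- any two particles in different clusters are out of range or have headings a fixed distance apart.

On this neighborhood the $f_k$ are bounded, and they are Lipschitz in the state and in $\delta\in[0,1]$.

Since $p>1/2$, (E.2) provides $s_0>0$, independent of $\delta$, such that $s_A$ decreases whenever $\sqrt\delta\le s_A\le s_0$. For small $\eta$, and as long as the solution stays in the neighborhood,

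$$s_A(t)\le\max(s_A(0),\sqrt\delta)\le C\sqrt\eta .$$

Let $\hat z(t)\in\mathcal M_P$ be the state obtained by replacing each heading $x_k$, $k\in A$, by $e_A$. By (E.3), $\dot{\hat z}=F_P(\hat z)+O(\sqrt\eta)$. Gronwall's inequality places $\hat z(t)$, and hence the solution itself, within $C\sqrt\eta$ of $z(t)$. For small $\eta$ the solution cannot leave the neighborhood before time $T$. This proves the claim.

*Step 3: passing through mergers.* Let $z(t)$ be a sticky solution, and let $z^\delta(t)$ be the smooth solution with the same initial state. Step 2 gives locally uniform convergence before the first merger.

Suppose that convergence holds before a merger time $t_*$. Take $T'>T>t_*$, with $T'$ earlier than the next merger if there is one. Given $\varepsilon$, choose $\eta$ from Step 2 for the arc $z|_{[t_*,T']}$. By continuity of $z$, choose $0<\sigma<\min(t_*,T'-T)$ such that

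$$\operatorname{dist}(z(t_*-\sigma),z(t_*))<\eta/2,\qquad \operatorname{dist}(z(t+\sigma),z(t))<\varepsilon\quad(0\le t\le T).$$

For small $\delta$, the state $z^\delta(t_*-\sigma)$ lies within $\eta$ of $z(t_*)$. By Step 2, for $t_*-\sigma\le t\le T$, the state $z^\delta(t)$ is within $\varepsilon$ of $z(t+\sigma)$, and hence within $2\varepsilon$ of $z(t)$. On $[0,t_*-\sigma]$, convergence is uniform by hypothesis. Induction over the finitely many mergers proves (i).

*Step 4: a basin independent of $\delta$.* Let $\bar z$ be a parallel formation with connected sensing graph. Take $A$ to be the whole group, so that $f=0$. Near $\bar z$, a fixed spanning tree has weights at least some $w_0>0$. While this remains true, (E.2) gives

$$s_A(t)\le s_A(0)e^{-w_1t}.$$

Relative positions move at speed at most $2s_A$, so they change by at most $2s_A(0)/w_1$ in total. If the initial state is close enough to $\bar z$, the tree therefore keeps its weights above $w_0$ forever. By (E.3), $e_A$ converges exponentially, and the solution flocks exponentially.

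This argument holds for every piecewise constant $\delta(t)\in(0,1]$, on one neighborhood of $\bar z$. Let $\mathcal B\subset\mathcal M$ be the union of these open neighborhoods over all $\bar z$.

Write $\Phi^\delta_T$ for the time-$T$ map of the smooth system. For almost every $z$, Theorem 1 or 2 says that the sticky solution is a connected parallel formation from some time $T(z)$ onward. By (i), for each $T\ge T(z)$ we have $\Phi_T^\delta(z)\in\mathcal B$ for all small $\delta$. This proves the first assertion of (ii).

By dominated convergence, every absolutely continuous probability measure $\nu$ on $\mathcal M$ satisfies

$$\lim_{T\to\infty}\ \limsup_{\delta\to0}\ \nu\{z:\Phi_T^\delta(z)\notin\mathcal B\}=0. \tag{E.4}$$

This proves the second assertion. ∎

### F Proof of Theorem 4

For each admissible $N$, fix a probability measure $\nu_N$ equivalent to the volume of $\mathcal M$. Set $t_1=0$, and suppose that $\delta(t)$ has been defined on $[0,t_n)$.

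The flow up to time $t_n$ is a diffeomorphism, so the image $\nu_{N,n}$ of $\nu_N$ at that time is absolutely continuous. By (E.4), we can choose $T_n\ge1$ and then $\delta_n\in(0,1]$ such that

$$\nu_{N,n}\{z:\Phi^{\delta_n}_{T_n}(z)\notin\mathcal B\}<1/n$$

for all admissible $N\le n$. Put $t_{n+1}=t_n+T_n$ and $\delta(t)=\delta_n$ on $[t_n,t_{n+1})$.

For fixed $N$, the initial conditions whose solutions never enter $\mathcal B$ have $\nu_N$-measure less than $1/n$ for every $n\ge N$. They therefore form a null set. Every other solution flocks exponentially, by Step 4 of Appendix E. ∎
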